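\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.75,hscale=0.78]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{eg}[equation]{Example}
\newtheorem{construction}[equation]{Construction}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bL}{\mathbb L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
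\newcommand{\cU}{\mathcal U}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\rH}{\mathrm H}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\LZ}{\mathrm{LZ}}
\newcommand{\LB}{\mathrm{LB}}
\newcommand{\Def}{\mathsf D}
\newcommand{\PrL}{\mathcal P\mathrm r^{\mathrm L}}
\newcommand{\SmPr}{\mathsf{SmPr}}
\newcommand{\dAz}{\mathsf{dAz}}
\newcommand{\dBr}{\mathrm{dBr}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\RMod}{\mathrm{RMod}}
\newcommand{\cHom}{\mathcal H\mathrm{om}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

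\title[Existence theorems for formal families of categories]{Existence theorems for smooth and proper categories and for derived Azumaya algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a proper scheme over an adically complete Noetherian ring. Binda and Porta proved that smooth and proper categories over $X$ embed fully faithfully into formal families of such categories, and asked for the essential image. We determine it. A formal family is algebraizable if and only if it has a formal compact generator whose generation time is bounded uniformly over all thickenings. A formal derived Azumaya algebra is algebraizable if and only if its class becomes torsion on some proper cover. In particular, for regular $X$ the Brauer group is the torsion subgroup of the Brauer group of the formal completion. The last two results use a formal GAGA theorem for the cohomology of $\Gm$ with finite coefficients, which we prove in all degrees and all characteristics.
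\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a Noetherian ring, complete with respect to an ideal $I$, and let $X$ be a proper $R$-scheme. Set $X_n=X\otimes_R R/I^{n+1}$ and $\fX=\colim_n X_n$. We keep this notation throughout. An object defined over $\fX$ is \emph{algebraizable} if it is the restriction of an object defined over $X$. Grothendieck's existence theorem says that all coherent sheaves are. For the continuous cohomology groups
\[ \rH^i(\fX,\Gm)=\rH^i\Big(\lim_n \RG_{\text{\'et}}(X_n,\Gm)\Big) \]
it gives the first two answers in the following table.

\begin{center}
\begin{tabular}{c|c|c|c}
$i$ & $0$ & $1$ & $2$\\ \hline
Objects classified by $\rH^i(\fX,\Gm)$ & units & line bundles & $\Gm$-gerbes\\ \hline
Algebraizable ones & all & all & ?
\end{tabular}
\end{center}

\medskip

The study of the last column began in \cite[III, \S3]{Gro}, and most of the work since then has been about uniqueness. Geisser and Morin \cite{GM} showed that $\rH^2(X,\Gm)\to\rH^2(\fX,\Gm)$ is injective for $X$ regular and flat over $\Z_p$. Binda and Porta \cite{BP} removed these hypotheses. They used To\"en's description of Brauer classes as invertible linear categories \cite{To}, and proved more generally that restriction of smooth and proper categories,
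\begin{equation}\label{eq:restriction}
\SmPr(X)\longrightarrow\SmPr(\fX)=\lim_n\SmPr(X_n),
\end{equation}
is fully faithful. Kresch and Mathur \cite{KM} gave another proof of injectivity, and showed that it fails if $\rH^2(\fX,\Gm)$ is replaced by $\lim_n\rH^2(X_n,\Gm)$.

The functor \eqref{eq:restriction} is not essentially surjective. Right after \cite[Theorem 1.3]{BP}, Binda and Porta pose the problem of characterizing its essential image, either
\begin{enumerate}
\item for smooth and proper categories, or at least
\item for invertible categories, that is, for derived Azumaya algebras.
\end{enumerate}
This paper solves both problems, with no further hypothesis on $R$ or $X$.

\subsection{Smooth and proper categories}

Let $\cC=(\cC_n)_n$ be an object of $\SmPr(\fX)$. We call $\cC$ a \emph{formal family}, and we call the objects of $\cC^{\mathrm c}=\lim_n\cC_n^\omega$ its \emph{formal objects}. If $G$ is an object of a stable category on which $\Perf(Y)$ acts, let $\langle G\rangle^Y_1$ consist of the retracts of the objects $V\otimes G$ with $V\in\Perf(Y)$. Let $\langle G\rangle^Y_{N+1}$ consist of the retracts of extensions of an object of $\langle G\rangle^Y_N$ by an object of $\langle G\rangle^Y_1$.

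\begin{thm}[See Theorem \ref{thm:existence} and Corollary \ref{cor:rouquier}]\label{thm:A}
For a formal family $\cC$, the following are equivalent:
\begin{enumerate}
\item $\cC$ is algebraizable;
\item there are a formal object $G$ and an integer $N$ such that $\cC^{\mathrm c}=\langle G\rangle^X_N$;
\item there are a formal object $G=(G_n)_n$ and an integer $N$ such that $\cC_n^\omega=\langle G_n\rangle^{X_n}_N$ for every $n$.
\end{enumerate}
If $X$ is regular of finite dimension, then $\cC$ is algebraizable if and only if the triangulated category of its formal objects has finite Rouquier dimension.
\end{thm}

What matters in (3) is that $N$ does not depend on $n$. Indeed, every formal family has a formal object that generates all the $\cC_n$ (Lemma \ref{lem:sections}; compare \cite{BKP}).

The closest earlier result is the theorem of To\"en and Vaqui\'e \cite{TV} that a compact complex manifold is an algebraic space if and only if its category of perfect complexes is smooth and proper. Montagnani \cite{Mon} extended it to non-archimedean geometry. Theorem \ref{thm:A} applies to families with no underlying space, and its hypothesis concerns objects only, whereas smoothness concerns the diagonal bimodule. The passage from objects to the diagonal is the main step. It is a nilpotence statement (Theorem \ref{thm:nilpotence}): in a formal family, a natural transformation out of the identity that vanishes on every compact object is nilpotent.

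We also obtain a concrete class of algebraizable families. A formal deformation of a smooth projective variety, possibly noncommutative or gerby, is algebraizable as soon as the powers of an ample line bundle deform (Proposition \ref{prop:polarized}).

\subsection{Derived Azumaya algebras}

Write $\dBr(\fX)$ for the group of invertible formal families. It is an extension of $\rH^1(X_0,\Z)$ by $\rH^2(\fX,\Gm)$. For these families the answer can be stated in terms of the class alone.

\begin{thm}[See Theorem \ref{thm:brauer} and Corollaries \ref{cor:regular} and \ref{cor:grothendieck}]\label{thm:B}
For $\alpha\in\dBr(\fX)$, the following are equivalent:
\begin{enumerate}
\item $\alpha$ is algebraizable;
\item there is a proper surjection $Y\to X$ such that the image of $\alpha$ in $\dBr(\fY)$ is zero;
\item there is a proper surjection $Y\to X$ such that the image of $\alpha$ in $\dBr(\fY)$ is torsion.
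\end{enumerate}
In particular $\rH^2(X,\Gm)_\tors\simeq\rH^2(\fX,\Gm)_\tors$, and if $X$ is regular then $\alpha$ is algebraizable if and only if it is torsion. If $R$ is local with maximal ideal $I$ and $X$ is flat over $R$, there is an exact sequence
\[ 0\longrightarrow\Big({\lim_n}^1\Pic(X_n)\Big)_\tors\longrightarrow\rH^2(X,\Gm)_\tors\longrightarrow\Big(\lim_n\rH^2(X_n,\Gm)\Big)_\tors\longrightarrow0 . \]
\end{thm}

This sequence gives both the kernel and the image of the map studied by Grothendieck. In residue characteristic zero the first term vanishes, and the resulting isomorphism is due to Kresch and Mathur \cite[Theorem 1.2]{KM}.

The proof has two parts. The first is that algebraizability descends along proper surjections. We deduce this from an excision theorem for modifications (Theorem \ref{thm:excision}), whose proof combines the two main theorems of \cite{BP}. The second part is the next result.

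\subsection{Formal GAGA with finite coefficients}

\begin{thm}[See Theorem \ref{thm:finite}]\label{thm:C}
The cone of $\RG(X,\Gm)\to\lim_n\RG(X_n,\Gm)$ is a complex of $\Q$-vector spaces. Equivalently, for every $m\geq1$,
\[ \RG_{\mathrm{fppf}}(X,\mu_m)\simeq\lim_n\RG_{\mathrm{fppf}}(X_n,\mu_m). \]
\end{thm}

It follows that the injectivity theorem of \cite{BP} does not extend to $\rH^3$, even for an abelian surface over $\Z_5$ (Example \ref{eg:H3}).

\begin{rem}
For $m$ invertible on $X$, Theorem \ref{thm:C} is proper base change. For affine $X$ it is a case of the continuity formula of \v{C}esnavi\v{c}ius and Scholze \cite{CS}. Morrow \cite{Mor} proved algebraization results for flat cohomology over $F$-finite $\Fp$-algebras. Closely related representability theorems are due to Bragg and Olsson \cite{BO} for flat lci morphisms in characteristic $p$, and to Madapusi and Mondal \cite{MM} for smooth morphisms. Theorem \ref{thm:B} needs the statement for arbitrary proper covers, which need be neither flat nor lci over $R$. We also make no $F$-finiteness assumption.
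\end{rem}

\section{Review of formal families of categories}

Categories are $\infty$-categories, and limits and tensor products of complexes are derived. Schemes are classical unless called derived, and cohomology is \'etale unless stated otherwise. A complex is $k$-connective if $\pi_i=0$ for $i<k$.

\subsection{Derived Morita theory}

For a quasi-compact and quasi-separated derived scheme $Y$, let $\PrL_Y$ be the category of presentable $\QCoh(Y)$-linear categories. We write $\cD_T$ for the base change of $\cD\in\PrL_Y$ along $T\to Y$, and $\End_Y(\cD)$ for the category of its colimit-preserving linear endofunctors. As in \cite{BP}, $\SmPr(Y)$ is the category of smooth and proper compactly generated $\QCoh(Y)$-linear categories, and $\dAz(Y)$ is the groupoid of its invertible objects. We set $\dAz(\fX)=\lim_n\dAz(X_n)$ and $\dBr=\pi_0\dAz$.

\begin{thm}[{To\"en \cite{To}; see also \cite[Chapter 11]{SAG}}]\label{thm:toen}\hfill
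\begin{enumerate}
\item If $\cD\in\PrL_Y$ has a compact generator Zariski locally on $Y$, then it has a compact generator.
\item For an algebra $\Lambda$ in $\QCoh(Y)$, the category $\RMod_\Lambda$ is smooth and proper if and only if $\Lambda$ is perfect over $\cO_Y$ and compact as a bimodule. Every smooth and proper category has this form. The category $\RMod_\Lambda$ is invertible if and only if $\Lambda$ is a derived Azumaya algebra, that is, $\Lambda$ is perfect with support $Y$ and $\Lambda\otimes\Lambda^{\mathrm{op}}\to\cHom(\Lambda,\Lambda)$ is an equivalence.
\item On classical schemes $\dAz$ is an fppf sheaf. It is an extension of $\mathrm K(\Z,1)$ by $\mathrm K(\Gm,2)$, split as a sheaf of spaces.
\end{enumerate}
\end{thm}

As a derived prestack, $\fX$ is the subfunctor of $X$ of maps with set-theoretic image in $X_0$. More precisely, let $t_1,\dots,t_r$ generate $I$ and let $A$ be a Noetherian $R$-algebra. Then the tower $(A/I^nA)_n$ is pro-equivalent to the tower of Koszul algebras of $(t_1^n,\dots,t_r^n)$ over $A$ \cite[Propositions 2.1.2 and 2.1.4]{HLP}. In particular $\fX$ is also the colimit of the derived thickenings used in \cite{BP}. We use Grothendieck's existence theorem in the form $\Perf(X)\simeq\lim_n\Perf(X_n)$ \cite[Theorem 8.5.0.3]{SAG}.

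\begin{thm}[{Binda--Porta \cite[Theorems 1.1 and 1.3]{BP}}]\label{thm:BP}\hfill
\begin{enumerate}
\item Let $T\to S$ be a flat map of Noetherian affine schemes that induces an isomorphism on completions along a closed subset $Z\subseteq S$. Put $U=S\smallsetminus Z$ and $V=U\times_ST$. Then $\dAz(S)\simeq\dAz(U)\times_{\dAz(V)}\dAz(T)$.
\item The functor \eqref{eq:restriction} is fully faithful. In particular $\dAz(X)\to\dAz(\fX)$ is a monomorphism of spaces.
\end{enumerate}
\end{thm}

\subsection{Sections of a formal family}

Fix a formal family $\cC$ and put $\cT=\lim_n\cC_n$, the limit being taken in $\PrL_X$. The formal objects form a full subcategory of $\cT$. If $E$ and $E'$ are formal objects, the perfect complexes $\cHom(E_n,E'_n)$ are compatible with restriction. They therefore define a perfect complex $\cHom(E,E')$ on $X$, and
\[ \Hom_\cT(E,E')\simeq\RG(X,\cHom(E,E')). \]

\begin{lem}\label{lem:sections}\hfill
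\begin{enumerate}
\item We have $\cT_{X_n}\simeq\cC_n$ and $\cT_{X\smallsetminus X_0}=0$. Consequently $\End_X(\cT)\simeq\lim_n\End_{X_n}(\cC_n)$.
\item Let $U=\Spec A$ be open in $X$, and let $A'$ be the Koszul algebra of $(t_1,\dots,t_r)$ over $A$. Then $\cT_U\simeq\RMod_B$ for an $A$-algebra $B$ such that $B$ is perfect over $A$, $B[1/t_i]=0$ for all $i$, and $B\otimes_AA'$ is a compact $B$-bimodule.
\item The category $\cT$ has a compact generator, and its compact objects are formal objects. Every compact object of $\cT_U$ is a retract of the restriction of a compact object of $\cT$.
\end{enumerate}
\end{lem}

Bimodules are always taken over $A$. They are the modules over $B^e=B^{\mathrm{op}}\otimes_AB$.

\begin{proof}
(1) This is the usual argument for the $1$-affineness of a formal completion \cite{Gai}. Let $T$ be a quasi-compact and quasi-separated derived $X$-scheme. Then $\QCoh(T)$ is dualizable over $\QCoh(X)$, so tensoring with it commutes with limits. Hence $\cT_T$ is the category of sections of $\cC$ over $\fX\times_XT$. This fiber product is $T$ when $T=X_n$, and is empty when $T=X\smallsetminus X_0$. The last assertion follows by adjunction.

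(2) The map $\Spec A'\to X$ factors through some $X_n$. So $\cT_{A'}$ is smooth and proper over $A'$, and it has a compact generator $G'$. Since $A'$ is perfect over $A$, the forgetful functor $\cT_{A'}\to\cT_U$ has the colimit-preserving right adjoint $M\mapsto (A')^\vee\otimes_AM$. By (1), an object of $\cT_U$ on which some $t_i$ acts invertibly is zero. Applying this $r$ times shows that the right adjoint is conservative. So the image $K$ of $G'$ in $\cT_U$ is a compact generator.

Put $B=\End(K)$. Then $B\simeq\Hom_{\cT_{A'}}(A'\otimes_AK,G')$ is perfect over $A'$. It is therefore perfect over $A$, and $B[1/t_i]=0$. The module category of $B\otimes_AA'$ is $\cT_{A'}$, which is smooth. Thus $B\otimes_AA'$ is compact over $B^e\otimes_AA'$, and so over $B^e$.

(3) The generator exists by (2) and Theorem \ref{thm:toen}(1). The pullback functors $\cT\to\cT_{X_n}$ preserve compact objects. The last assertion is the localization theorem of Thomason and Neeman \cite[Theorem 2.1]{Nee92}.
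\end{proof}

\section{The existence theorem for smooth and proper categories}

We keep the notation $\cC$ and $\cT$.

\subsection{Resolving the identity functor}

The algebra $B$ of Lemma \ref{lem:sections} is in general neither smooth nor connective. We show that its diagonal bimodule nevertheless has a finite resolution by exterior products, provided that large modules are allowed. The modules we use are the projective objects of a weight structure in the sense of \cite{Bon}. They play a role dual to that of the derived injectives in \cite{GLV}. We construct them directly.

\begin{prop}\label{prop:resolution}
Let $A$ and $B$ be as in Lemma \ref{lem:sections}(2). There are a left $B$-module $P'$ and a right $B$-module $P$, both sequential colimits of compact modules, with the following property: the bimodule $B$ is a retract of a finite iterated extension of direct sums of shifts of $P'\otimes_AP$.
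\end{prop}

\begin{proof}
Connectivity of a module always refers to the underlying complex of $A$-modules.

\emph{Step 1.} Put $P_0=B$. Suppose that the compact right module $P_j$ has been defined. It is perfect over the Noetherian ring $A$. So there is a map to $P_j$, from a finite sum of modules $B[i]$ with $i<0$, that is surjective on $\pi_i$ for all $i<0$. Let $P_{j+1}$ be its cofiber, and put $P=\colim_jP_j$. Then $P$ is connective, and each $P_{j+1}/P_j$ is a finite sum of modules $B[i]$ with $i\leq0$. Construct $P'=\colim_jP'_j$ in the same way from left modules.

The bimodule $W=P'\otimes_AP$ is connective. It is the colimit of the bimodules $W_j=P'_j\otimes_AP_j$. Here $W_0=B^e$, and $W_{j+1}/W_j$ is a finite extension of bimodules $B^e[i]$ with $i\leq0$. Let $M$ be a connective bimodule. The fiber of
\[ \Hom_{B^e}(W,M)\longrightarrow\Hom_{B^e}(W_0,M)=M \]
is the limit of the tower $\Hom_{B^e}(W_j/W_0,M)$. The terms of this tower are connective, and so are the fibers of its transition maps. Hence the limit is connective. Therefore \emph{every element of $\pi_0M$ is in the image of a bimodule map $W\to M$.}

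\emph{Step 2.} We claim that there is an integer $c$ such that $H=\Hom_{B^e}(B,M)$ is $(-c)$-connective for every connective bimodule $M$. Since $B[1/t_i]=0$, the complex $H$ is derived $I$-complete. Moreover
\[ H\otimes_AA'\simeq\Hom_{B^e}(B\otimes_AA',M)[r]. \]
As $B\otimes_AA'$ is compact, this is $(-c)$-connective for some $c$ that does not depend on $M$. Now suppose that $H'$ is derived $t$-complete and that the cone of $t$ on $H'$ is $k$-connective. For $i<k$ the module $\pi_iH'$ is derived $t$-complete and $t$-divisible, hence zero. Applying this to $t_r,\dots,t_1$ proves the claim.

\emph{Step 3.} Choose $b$ such that $M_0=B$ is $(-b)$-connective. Suppose that the $(j-b)$-connective bimodule $M_j$ has been defined. By Step 1 there is a map to $M_j$, from a sum of copies of $W[j-b]$, that is surjective on $\pi_{j-b}$. Its cofiber $M_{j+1}$ is $(j+1-b)$-connective. For $j>b+c$ the composite $B\to M_j$ is null by Step 2. So $B$ is a retract of the fiber of this composite, which is an iterated extension of $j$ sums of shifts of $W$.
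\end{proof}

\subsection{The nilpotence theorem}

\begin{defin}
Let $Q$ be a colimit-preserving endofunctor of a presentable stable category, and let $u\colon\id\to Q$ be a natural transformation. Write $u^m\colon\id\to Q^m$ for its $m$-fold horizontal composite. The \emph{exponent} $e(M)$ of an object $M$ is the least $m$ such that $u^m_M\colon M\to Q^mM$ is null, or $\infty$ if there is no such $m$.
\end{defin}

The next statement is a form of the ghost lemma \cite{Chr,Rou}.

\begin{lem}\label{lem:ghost}
For each $m$, the objects of exponent at most $m$ are closed under shifts, retracts and direct sums. If $M'\to M\to M''$ is a cofiber sequence, then $e(M)\leq e(M')+e(M'')$.
\end{lem}

\begin{proof}
The first assertion is clear. Put $a=e(M')$ and $b=e(M'')$. By naturality $u^b_M$ factors through $Q^bM'$, and $Q^b(u^a_M)$ vanishes on $Q^bM'$. So $u^{a+b}_M=Q^b(u^a_M)\circ u^b_M$ is null.
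\end{proof}

\begin{thm}\label{thm:nilpotence}
Let $u\colon\id\to Q$ be a morphism in $\End_X(\cT)$. Assume that there is an integer $N$ such that $u^N_E$ is null for every compact object $E$ of $\cT$. Then $u^m$ is null in $\End_X(\cT)$ for some $m$.
\end{thm}

\begin{proof}
The pair $(Q,u)$ acts on endofunctors by postcomposition, so endofunctors also have exponents. We must show that the identity has finite exponent.

Let $U=\Spec A$ be open in $X$. By Lemma \ref{lem:sections}(3), the compact objects of $\cT_U=\RMod_B$ have exponent at most $N$. The module $P$ of Proposition \ref{prop:resolution} is the cofiber of an endomorphism of $\bigoplus_jP_j$, so $e(P)\leq2N$. The endofunctor attached to the bimodule $P'\otimes_AP$ is the composite
\[ \cT_U\xrightarrow{\ -\otimes_BP'\ }\QCoh(U)\xrightarrow{\ -\otimes_AP\ }\cT_U . \]
Evaluation at $A$ identifies the category of linear colimit-preserving functors $\QCoh(U)\to\cT_U$ with $\cT_U$. So $u^{2N}$ vanishes on the second functor, and hence on the composite. By Proposition \ref{prop:resolution} and Lemma \ref{lem:ghost}, the identity of $\cT_U$ has finite exponent.

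Let $j\colon U\to X$ be the inclusion. By linearity, the functor $F\mapsto j_*Fj^*$ from $\End_U(\cT_U)$ to $\End_X(\cT)$ is compatible with $Q$ and $u$. So the endofunctor $j_*\cO_U\otimes(-)$ of $\cT$ has finite exponent. Finally, choose a finite affine cover of $X$. Its intersections are affine, because $X$ is separated. The alternating \v{C}ech complex then exhibits the identity of $\cT$ as a finite extension of shifts of such endofunctors.
\end{proof}

\subsection{Algebraization}

Let $\cE\subseteq\End_X(\cT)=\lim_n\End_{X_n}(\cC_n)$ be the thick subcategory of systems of functors that preserve compact objects. It is the category of formal objects of the formal family $\cC^\vee\otimes\cC$.

\begin{construction}
For formal objects $E$ and $E'$, let $[E,E']\in\cE$ be the system of functors $\cHom(E_n,-)\otimes E'_n$. For a formal object $G$, evaluation gives a cofiber sequence in $\cE$,
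\[ [G,G]\longrightarrow\id\xrightarrow{\ u_G\ }Q_G . \]
Let $\Lambda$ be the algebra $\cHom(G,G)$ in $\Perf(X)$. The evaluation map $\Lambda\otimes G\to G$ is split by the unit of $\Lambda$. So $u_G$ vanishes on the objects $V\otimes G$, and on the endofunctors $[E,G]$.
\end{construction}

\begin{prop}\label{prop:criterion}
The following are equivalent:
\begin{enumerate}
\item $\cC$ is algebraizable;
\item the identity lies in the thick subcategory of $\cE$ generated by the functors $[E,E']$;
\item $u_G^m$ is null in $\cE$ for some formal object $G$ and some $m$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\cC$ is the restriction of $\cD\in\SmPr(X)$. The category $\End_X(\cD)\simeq\cD^\vee\otimes_{\QCoh(X)}\cD$ is generated by the compact objects $\cHom(E,-)\otimes E'$ with $E,E'\in\cD^\omega$. The identity is compact, since $\cD$ is smooth. Restricting to $\fX$ gives (2).

Assume (2). Only finitely many functors $[E_i,E_i']$ are involved. For $G=\bigoplus_iE'_i$ they have exponent at most $1$ with respect to $u_G$. So (3) follows from Lemma \ref{lem:ghost}.

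Assume (3). If $M\in\cC_n$ satisfies $\cHom(G_n,M)=0$, then $u^m_G$ is both invertible and null on $M$, so $M=0$. By the Barr--Beck theorem, $\cHom(G_n,-)$ identifies $\cC_n$ with the category of right modules over $\Lambda|_{X_n}$, compatibly in $n$. Thus $\cC$ is the restriction of $\RMod_\Lambda$. Since $\Lambda$ is perfect, it remains to show that it is compact as a bimodule.

The identity is a retract of $\fib(u_G^m)$, which is an iterated extension of the functors $[G,G]\circ Q_G^j$ for $0\leq j<m$. We have $[G,G]\circ[G,G]\simeq\Lambda\otimes[G,G]$. So these functors lie in the thick subcategory generated by the $V\otimes[G,G]$ with $V\in\Perf(X)$. Now consider the exact functor $F\mapsto\cHom(G,FG)$ from $\cE$ to $\Lambda$-bimodules in $\Perf(X)$. It sends the identity to $\Lambda$, and it sends $V\otimes[G,G]$ to the free bimodule on $V$, which is compact. Hence $\Lambda$ is a compact bimodule.
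\end{proof}

\begin{thm}\label{thm:existence}
The following are equivalent:
\begin{enumerate}
\item $\cC$ is algebraizable;
\item $\cC^{\mathrm c}=\langle G\rangle_N^X$ for some formal object $G$ and some $N$;
\item there are a formal object $G$ and an integer $N$ with $\cC_n^\omega=\langle G_n\rangle_N^{X_n}$ for all $n$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1), and choose $G$ and $m$ as in Proposition \ref{prop:criterion}(3). The identity is a retract of an iterated extension of the $m$ functors $[G,G]\circ Q_G^j$. Evaluating at a formal object gives (2) with $N=m$. Evaluating at a compact object of $\cC_n$ gives (3).

Conversely, we claim that under either (2) or (3) the map $u_G^N$ vanishes on every formal object $E$. Under (2) this is Lemma \ref{lem:ghost}. Under (3), view the map as an element of $\rH^0(X,H)$, where $H=\cHom(E,Q_G^NE)$ is perfect. Its restriction to each $X_n$ vanishes, by Lemma \ref{lem:ghost} applied in $\cC_n$. So it vanishes by the theorem on formal functions.

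The compact objects of $\cT$ are formal objects. Hence Theorem \ref{thm:nilpotence} shows that some $u_G^m$ is null, and Proposition \ref{prop:criterion} gives (1).
\end{proof}

\begin{cor}\label{cor:rouquier}
If $X$ is regular of finite dimension, then $\cC$ is algebraizable if and only if $\cC^{\mathrm c}$ has finite dimension in the sense of Rouquier \cite{Rou}.
\end{cor}

\begin{proof}
A strong generator of $\cC^{\mathrm c}$ satisfies condition (2). Conversely, $\Perf(X)$ has a strong generator $V$ by \cite[Theorem 0.5]{Nee21}. If $G$ satisfies (2), then $V\otimes G$ is a strong generator of $\cC^{\mathrm c}$.
\end{proof}

\subsection{Polarized families}

The following is a categorical form of Grothendieck's algebraization theorem for polarized formal schemes. Van den Bergh \cite{VdB} proved an existence theorem for formal deformations of abelian categories with an ample sequence. Here no abelian category is given, and the conclusion is that the family comes from a smooth and proper $R$-algebra.

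\begin{prop}\label{prop:polarized}
Let $X=\Spec R$. Suppose that $\cC_0\simeq\QCoh(Y_0)$, where $Y_0$ is smooth and projective over $R/I$, and let $L$ be an ample line bundle on $Y_0$. If every power $L^a$, $a\in\Z$, is the restriction of a formal object $E^{(a)}$, then $\cC$ is algebraizable.
\end{prop}

\begin{proof}
Identify $\End_{X_0}(\cC_0)$ with $\QCoh(Y_0\times_{X_0}Y_0)$. We construct maps $\id=F_0\to F_1\to\cdots$ in $\cE$ such that $F_j$ restricts to $\cF_j[j]$ for a coherent sheaf $\cF_j$. We start with the structure sheaf $\cF_0=\cO_\Delta$ of the diagonal.

Given $F_j$, choose $a$ such that $\cF_j\otimes(L^a\boxtimes L^a)$ is globally generated and has no higher cohomology. The functor $S=[E^{(a)},E^{(-a)}]$ restricts to $L^{-a}\boxtimes L^{-a}$. The perfect $R$-complex $H=\cHom(S[j],F_j)$ becomes connective over $R/I$, so it is connective by Nakayama's lemma. Hence $\pi_0H\to\pi_0(H\otimes_RR/I)$ is surjective. We can therefore lift a surjection $(L^{-a}\boxtimes L^{-a})^{\oplus s}\to\cF_j$ to a map $S^{\oplus s}[j]\to F_j$. Let $F_{j+1}$ be its cofiber.

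Since $\cO_\Delta$ is perfect, there is a $j$ such that $\Ext^i(\cO_\Delta,\cF)=0$ for all $i\geq j$ and all coherent sheaves $\cF$. By Nakayama's lemma again, $\cHom(\id,F_j)$ is $1$-connective. So $\id\to F_j$ is null, and condition (2) of Proposition \ref{prop:criterion} holds.
\end{proof}

\section{Formal GAGA with finite coefficients}

For a proper $R$-scheme $X$, define the \emph{defect}
\[ \Def(X)=\cofib\Big(\RG(X,\Gm)\longrightarrow\lim_n\RG(X_n,\Gm)\Big). \]
For a complex $M$, we write $M/p$ for the cone of multiplication by $p$. This section proves the following.

\begin{thm}\label{thm:finite}
For every prime $p$ we have $\Def(X)/p=0$.
\end{thm}

By the Kummer sequence, this is equivalent to Theorem \ref{thm:C}. The long exact cohomology sequence and Theorem \ref{thm:BP}(2) then give:

\begin{cor}\label{cor:torsion}
For every $i$, the map $\rH^i(X,\Gm)\to\rH^i(\fX,\Gm)$ has divisible kernel and torsion-free cokernel. For $i=2$ it induces an isomorphism of torsion subgroups.
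\end{cor}

\subsection{Reduction to characteristic $p$}

\begin{lem}\label{lem:nil}
If $X'\subseteq X$ is defined by a nilpotent ideal $J$, then $\Def(X)\simeq\Def(X')$.
\end{lem}

\begin{proof}
We may assume that $J^2=0$. The fiber of $\Def(X)\to\Def(X')$ is then the cofiber of
\[ \RG(X,J)\longrightarrow\lim_n\RG\big(X,J/(J\cap I^n\cO_X)\big). \]
This map is an equivalence, by the Artin--Rees lemma and the theorem on formal functions.
\end{proof}

The next lemma is the weight one case of a description of syntomic cohomology due to Bhatt and Lurie \cite[\S8.4]{BL}. It has an elementary proof.

\begin{lem}\label{lem:fracture}
Let $W$ be a Noetherian scheme, and let $j\colon W[1/p]\to W$ be the inclusion. Let $W^{(m)}\subseteq W$ be the subscheme defined by $p^m$. There is a natural fiber sequence
\[ \RG(W,j_!\mu_p)[1]\longrightarrow\RG(W,\Gm)/p\longrightarrow\lim_m\RG(W^{(m)},\Gm)/p . \]
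\end{lem}

\begin{proof}
Let $i\colon W^{(1)}\to W$ be the inclusion. We have $j^*(\Gm/p)\simeq\mu_p[1]$. So it suffices to identify the last term with $\RG(W^{(1)},i^*\Gm)/p$. Let $\cU_m$ be the kernel of the surjection $i^*\Gm\to\mathbb G_{m,W^{(m)}}$. We show that the tower of complexes $(\cU_m/p)_m$ is pro-zero.

The stalks of $\cU_m$ are the groups $1+p^mA$, where $A$ is a strict henselization of $W$ at a point of characteristic $p$. For $m\geq2$ there is a polynomial $g$ with integer coefficients such that
\[ (1+p^ma)^p=1+p^{m+1}a\,(1+p\,g(a)). \]
By Hensel's lemma, every element of $1+p^{m+1}A$ is the $p$-th power of an element of $1+p^mA$. The formula also shows that $(1+p^ma)^p=1$ implies $p^{m+1}a=0$. This in turn implies $p^ma=0$, once $p^m$ kills the $p$-power torsion of $\cO_W$. So for large $m$ the complex $\cU_m/p$ is a sheaf in degree zero, and the map $\cU_{m+1}/p\to\cU_m/p$ is zero.
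\end{proof}

\begin{cor}\label{cor:modp}
We have $\Def(X)/p\simeq\Def(X^{(1)})/p$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:fracture} to $X$ and to each $X_n$. The first terms agree, by proper base change and Gabber's affine analogue of it \cite{Gab94}. Exchanging the limits over $m$ and $n$ gives $\Def(X)/p\simeq\lim_m\Def(X^{(m)})/p$. This tower is constant by Lemma \ref{lem:nil}.
\end{proof}

\subsection{The defect in terms of Frobenius}

By Corollary \ref{cor:modp}, we may assume for the rest of the section that $R$ is an $\Fp$-algebra. Let $F$ denote the absolute Frobenius.

For an $\Fp$-scheme $W$, let $\bL_W$ be its cotangent complex over $\Fp$, and let $\LZ_W$ be the complex of derived closed $1$-forms. Both are connective quasi-coherent complexes. There are natural $\cO_W$-linear maps
\[ \iota\colon\LZ_W\longrightarrow F_*\bL_W,\qquad C\colon\LZ_W\longrightarrow\bL_W, \]
derived from the inclusion of closed forms and from the Cartier operator. By the Cartier isomorphism, the fiber of $C$ is $\LB_W=\cofib(\cO_W\to F_*\cO_W)$. The derived Hoobler sequence \cite[Theorem 1.19]{BO}, together with Zariski descent, gives a natural equivalence
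\begin{equation}\label{eq:hoobler}
\RG(W,\Gm)/p\simeq\fib\big(C-\iota\colon\RG(W,\LZ_W)\longrightarrow\RG(W,\bL_W)\big).
\end{equation}

\begin{lem}\label{lem:affine}
If $X=\Spec A$ is finite over $R$, then $\Def(X)/p=0$.
\end{lem}

\begin{proof}
This is a case of the continuity formula of \cite{CS}; here is a direct argument. We have $A^\times\simeq\lim_n(A/I^nA)^\times$. So it suffices to show that $(\tau^{\geq1}\RG(A,\Gm))/p$ does not change when $A$ is replaced by $A/I^nA$. By \eqref{eq:hoobler}, this complex has no cohomology in degrees $\geq2$. Its $\rH^0$ is $\Pic(A)[p]$, and its $\rH^1$ is an extension of $\rH^2(A,\Gm)[p]$ by $\Pic(A)/p\Pic(A)$. The torsion of $\rH^2(A,\Gm)$ is the Brauer group of Azumaya algebras \cite{Gab81}. This group and the Picard group are both invariant for Henselian pairs \cite{Str}.
\end{proof}

For a complex $M$ of $R$-modules, let $\delta M$ be the cofiber of the map from $M$ to its derived $I$-completion. Completion depends only on the radical of $I$, so it commutes with $F_*$. Thus $\delta F_*M=\delta M$ as complexes of abelian groups. If $M$ has finitely generated homotopy groups, then $\delta M=0$.

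\begin{construction}
A \emph{Frobenius complex} is a bounded complex $M$ of $R$-modules with finitely generated homotopy groups, together with an $R$-linear map $\varphi\colon M\to F_*M$. Since $M\otimes_RF_*R\simeq F_*F^*M$, we have $\delta(M\otimes_R\LB_R)=0$. So the first arrow below is an equivalence:
\[ \delta(M\otimes_R\bL_R)\xleftarrow{\ 1\otimes C\ }\delta(M\otimes_R\LZ_R)\xrightarrow{\ \varphi\otimes\iota\ }\delta F_*(M\otimes_R\bL_R)=\delta(M\otimes_R\bL_R). \]
Let $\theta_M$ be the resulting endomorphism of $\delta(M\otimes_R\bL_R)$, and put $\mathsf T(M)=\fib(1-\theta_M)$. Then $\mathsf T$ is an exact functor on Frobenius complexes. It vanishes on those with $\varphi=0$.
\end{construction}

\begin{lem}\label{lem:defect}
Let $M=\RG(X,\cO_X)$ with its Frobenius. Then $\Def(X)/p\simeq\mathsf T(M)$.
\end{lem}

\begin{proof}
We first check that $\lim_n\RG(X_n,\bL_{X_n})$ is the derived completion of $\RG(X,\bL_X)$. It is enough to do so over an affine open $\Spec A$. There we may replace the tower $(A/I^nA)_n$ by the Koszul algebras $A_n$ of $(t_1^n,\dots,t_r^n)$. The cofiber of $\bL_A\otimes_AA_n\to\bL_{A_n}$ is $A_n^{\oplus r}[1]$, and the transition maps multiply the $i$-th summand by $t_i$. So this tower is pro-zero. On the other hand, $\lim_n\bL_A\otimes_AA_n$ is the completion of $\bL_A$.

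The same statement holds for $\LB$ by the theorem on formal functions, and hence for $\LZ$. Now \eqref{eq:hoobler} gives
\[ \Def(X)/p\simeq\fib\big(C-\iota\colon\delta\RG(X,\LZ_X)\longrightarrow\delta\RG(X,\bL_X)\big). \]
Here $C$ is an equivalence, because $\RG(X,\LB_X)=\cofib(M\to F_*M)$ is complete.

Naturality and the projection formula give maps
\[ M\otimes_R\LZ_R\longrightarrow\RG(X,\LZ_X),\qquad M\otimes_R\bL_R\longrightarrow\RG(X,\bL_X). \]
They carry $1\otimes C$ to $C$. They carry $\varphi\otimes\iota$ to $\iota$, because $\cO_X$ acts on $F_*\bL_X$ through Frobenius. The cofiber of the second map is $\RG(X,\bL_{X/R})$, which has finitely generated homotopy groups. So the second map becomes an equivalence after applying $\delta$. By compatibility with $C$, so does the first.
\end{proof}

If $R$ is $F$-finite, then $\bL_R$ has finitely generated homotopy groups and $\mathsf T$ is visibly zero. In general $\delta(M\otimes_R\bL_R)$ need not vanish. We then use a d\'evissage of the kind familiar from \cite{BoP}, which reduces every Frobenius complex to finite $R$-algebras.

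\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Lemma \ref{lem:defect}, it suffices to show that $\mathsf T=0$. Truncations of Frobenius complexes are Frobenius complexes, so we need only treat modules $M$ placed in degree zero. By Lemmas \ref{lem:affine} and \ref{lem:defect}, the functor $\mathsf T$ vanishes on every finite $R$-algebra with its Frobenius.

We use Noetherian induction on the support of $M$. Let $\mathfrak p$ be a minimal prime of the support. The submodules $\mathfrak p^iM$ are stable under $\varphi$, and they have smaller support for large $i$. So we may assume that $M$ is a module over $A=R/\mathfrak p$. Let $k$ be the fraction field of $A$. By induction, $\mathsf T$ vanishes on torsion $A$-modules.

Let $V$ be a finite-dimensional $k$-vector space with a $p$-linear endomorphism $\varphi$. It has a $\varphi$-stable $A$-lattice: if $N$ is any lattice and $\varphi(N)\subseteq a^{-1}N$, then $aN$ is stable. The intersection of two stable lattices is a stable lattice, and the quotient of either by it is torsion. So the vanishing of $\mathsf T$ on a stable lattice does not depend on the lattice. Call $V$ \emph{good} if this vanishing holds. We must show that every $V$ is good, since we can then take $V=M\otimes_Ak$.

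Good spaces are closed under extensions and direct summands. They include the spaces with $\varphi=0$. They also include every finite field extension $k'$ of $k$ with its Frobenius, because $k'$ has a lattice that is a finite $A$-algebra.

Filter $V$ by the $k$-spans of the subsets $\varphi^j(V)$. The map $\varphi$ is zero on the successive quotients. So we may assume that $\varphi(V)$ spans $V$. Then $V$ corresponds to a representation of the absolute Galois group of $k$ on a finite-dimensional $\Fp$-vector space \cite[Proposition 4.1.1]{Kat}. Choose a finite separable extension $k'/k$, of degree prime to $p$, over which the image of this representation is a $p$-group. Over $k'$ the representation is unipotent. Hence $V\otimes_kk'$ is an iterated extension of copies of $k'$ with its Frobenius, and it is good. The trace of $k'/k$ commutes with Frobenius, so it exhibits $V$ as a direct summand of $V\otimes_kk'$. Thus $V$ is good.
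\end{proof}

\section{The existence theorem for derived Azumaya algebras}

\subsection{Excision for modifications}

The next result is an analogue of pro-cdh descent in algebraic $K$-theory \cite{KST}.

\begin{thm}\label{thm:excision}
Let $f\colon Y\to S$ be a proper morphism of Noetherian schemes that is an isomorphism outside a closed subscheme $Z\subseteq S$. Let $Z_r$ be the $r$-th infinitesimal neighborhood of $Z$, and put $E_r=f^{-1}(Z_r)$. Then the map
\[ \dAz(S)\longrightarrow\dAz(Y)\times_{\lim_r\dAz(E_r)}\lim_r\dAz(Z_r) \]
is an equivalence.
\end{thm}

\begin{proof}
Both sides are the global sections of sheaves on the small \'etale site of $S$. It suffices to show that the map of sheaves is a monomorphism and is locally surjective.

Assume that $S=\Spec A$. Let $T$ be the spectrum of the completion of $A$ along $Z$, and put $U=S\smallsetminus Z$ and $V=U\times_ST$. Apply Theorem \ref{thm:BP}(1) to $S$, and also to the affine opens of $Y$. By Zariski descent we get
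\[ \dAz(S)\simeq\dAz(U)\times_{\dAz(V)}\dAz(T),\qquad\dAz(Y)\simeq\dAz(U)\times_{\dAz(V)}\dAz(Y_T). \]
Therefore $\dAz(S)\simeq\dAz(Y)\times_{\dAz(Y_T)}\dAz(T)$. By Theorem \ref{thm:BP}(2), applied over the complete base $T$, the maps
\[ \dAz(T)\longrightarrow\lim_r\dAz(Z_r),\qquad\dAz(Y_T)\longrightarrow\lim_r\dAz(E_r) \]
are monomorphisms. So the map in the statement is a monomorphism. Moreover, its image contains every point whose component $\gamma\in\lim_r\dAz(Z_r)$ is trivial.

It remains to see that any $\gamma$ is trivial \'etale locally on $S$. This holds for $\gamma|_Z$ by Theorem \ref{thm:toen}(3). For affine $S$, the transition maps of the tower $\dAz(Z_r)$ are bijective on $\pi_0$ and $\pi_1$, since coherent sheaves have no higher cohomology. So $\gamma$ is trivial as soon as $\gamma|_Z$ is.
\end{proof}

\subsection{Descent of algebraizability}

Let $\alpha\in\dBr(\fX)$, and let $Y$ be a proper $X$-scheme. We say that $\alpha$ is \emph{algebraizable on $Y$} if its image in $\dBr(\fY)$ comes from $\dBr(Y)$.

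\begin{prop}\label{prop:descent}
Let $Y\to X$ be proper and surjective. If $\alpha$ is algebraizable on $Y$, then it is algebraizable.
\end{prop}

\begin{proof}
Write $\rho_W\colon\dAz(W)\to\dAz(\mathfrak W)$ for the restriction map of a proper $R$-scheme $W$. It is a monomorphism. A point lies in the image of a limit of monomorphisms if and only if each of its components lies in the corresponding image. We start with three special cases.

(a) \emph{If $\alpha$ is algebraizable on $X_{\mathrm{red}}$, then it is algebraizable.} The cohomology of $\Z$ does not see nilpotents. So by Lemma \ref{lem:nil} and Theorem \ref{thm:toen}(3), $\rho_X$ is a base change of $\rho_{X_{\mathrm{red}}}$.

(b) \emph{The proposition holds if $Y\to X$ is finite and flat.} By fppf descent on $X$ and on each $X_n$, the map $\rho_X$ is the limit of the maps $\rho_{Y\times_X\cdots\times_XY}$. The class $\alpha$ is algebraizable on all these products.

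(c) \emph{Let $X'\to X$ be proper, and an isomorphism outside a closed subscheme $Z$. If $\alpha$ is algebraizable on $X'$ and on $Z$, then it is algebraizable.} Apply Theorem \ref{thm:excision} to $X$ and to each $X_n$. This writes $\rho_X$ as a limit of the maps $\rho_{X'}$, $\rho_{Z_r}$ and $\rho_{E_r}$. By (a), $\alpha$ is algebraizable on each $Z_r$, and hence on each $E_r$.

For the general case we use Noetherian induction on $X$. By (a), we may assume that $X$ is reduced and that $\alpha$ is algebraizable on every closed subscheme $Z\neq X$. Suppose that $X$ is the union of two such subschemes $X'$ and $Z$. Then (c) applies to $X'\to X$. So we may assume that $X$ is integral.

Replace $Y$ by the closure of a closed point of its generic fiber. By \cite[I, Th\'eor\`eme 5.2.2]{RG}, there is a blow-up $X'\to X$, with center $Z\neq X$, such that the strict transform $Y'\to X'$ is flat. This map is also proper, surjective and generically finite, so it is finite. The class $\alpha$ is algebraizable on $Y'$. It is then algebraizable on $X'$ by (b), and on $X$ by (c).
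\end{proof}

\subsection{The essential image}

\begin{lem}\label{lem:killing}
Let $W$ be a Noetherian scheme. Every $\beta\in\dBr(W)$ vanishes on some proper surjective $W$-scheme.
\end{lem}

\begin{proof}
We may assume that $W$ is integral. Let $W^+$ be its normalization in an algebraic closure of its function field. Since $W^+$ is normal, $\rH^1(W^+,\Z)=0$. Moreover, the function field of $W^+$ has trivial Brauer group. Now $W^+$ is a cofiltered limit of finite integral covers of $W$. Passing to one of them, we may assume that $\beta$ lies in $\rH^2(W,\Gm)$ and vanishes on a dense open subset.

A $\beta$-twisted line bundle on this open subset extends to a twisted coherent sheaf $\cF$ on $W$ \cite[\S3.1]{Lie}. \'Etale locally, $\cF$ is a coherent sheaf defined up to tensoring with a line bundle. So its first Fitting ideal is a well-defined nonzero ideal of $\cO_W$. On the blow-up of this ideal, the strict transform of $\cF$ is locally free of rank one \cite[I, \S5.4]{RG}. A twisted line bundle trivializes $\beta$.
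\end{proof}

\begin{thm}\label{thm:brauer}
Let $\cC$ be an invertible formal family with class $\alpha\in\dBr(\fX)$. The following are equivalent:
\begin{enumerate}
\item $\alpha$ is algebraizable;
\item the image of $\alpha$ in $\dBr(\fY)$ is zero for some proper surjection $Y\to X$;
\item the image of $\alpha$ in $\dBr(\fY)$ is torsion for some proper surjection $Y\to X$;
\item $\cC$ has a formal object $G$ such that $\cHom(G,G)$ is nonzero at every generic point of $X$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{lem:killing} shows that (1) implies (2), and (2) clearly implies (3). Assume (3). The group $\rH^1(Y_0,\Z)$ is torsion-free, so the image of $\alpha$ lies in $\rH^2(\fY,\Gm)_\tors$. It is algebraizable by Corollary \ref{cor:torsion}. Proposition \ref{prop:descent} now gives (1).

If $\cC$ is the restriction of $\RMod_\Lambda$ for a derived Azumaya algebra $\Lambda$, then $G=\Lambda$ satisfies (4). Conversely, assume (4). The support of the perfect complex $\Lambda=\cHom(G,G)$ is closed, so it is all of $X$. \'Etale locally on $X_n$, the category $\cC_n$ is trivial and $G_n$ is a perfect complex with full support. Hence $\Lambda|_{X_n}$ is a derived Azumaya algebra with module category $\cC_n$. By Grothendieck's existence theorem, $\Lambda\otimes\Lambda^{\mathrm{op}}\to\cHom(\Lambda,\Lambda)$ is an equivalence. So $\Lambda$ is a derived Azumaya algebra that algebraizes $\alpha$.
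\end{proof}

\begin{cor}\label{cor:regular}
Let $Y\to X$ be a proper surjection with $Y$ regular. Then
\[ \dBr(X)\simeq\{\alpha\in\dBr(\fX) : \alpha|_{\fY}\text{ is torsion}\}. \]
In particular, if $X$ is regular, then $\rH^2(X,\Gm)\simeq\rH^2(\fX,\Gm)_\tors$.
\end{cor}

\begin{proof}
For regular $Y$, the group $\dBr(Y)=\rH^2(Y,\Gm)$ is torsion \cite[II, \S1]{Gro}. Now apply Theorems \ref{thm:brauer} and \ref{thm:BP}(2).
\end{proof}

Such a $Y$ exists, for instance, when $R$ is a complete discrete valuation ring \cite{dJ}, or when $R$ is a complete local $\Q$-algebra, by resolution of singularities. In these cases a single cover decides algebraizability for all classes.

\subsection{Grothendieck's comparison map}

\begin{cor}\label{cor:grothendieck}
Assume that $R$ is local with maximal ideal $I$, and that $X$ is flat over $R$. Then the map
\[ \rH^2(X,\Gm)_\tors\longrightarrow\Big(\lim_n\rH^2(X_n,\Gm)\Big)_\tors \]
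is surjective, and its kernel is the torsion subgroup of $\lim^1_n\Pic(X_n)$.
\end{cor}

\begin{proof}
Consider the Milnor sequence
\[ 0\longrightarrow{\lim_n}^1\Pic(X_n)\longrightarrow\rH^2(\fX,\Gm)\longrightarrow\lim_n\rH^2(X_n,\Gm)\longrightarrow0 . \]
By Corollary \ref{cor:torsion}, it suffices to show that this sequence splits. We show that its first term is divisible.

Let $\Pic^0(X_n)$ be the group of line bundles that are algebraically trivial on the geometric closed fiber. This tower is Mittag-Leffler by \cite[Proposition 6.2]{KM}. So $\lim^1_n\Pic(X_n)\simeq\lim^1_nN_n$, where $N_n=\Pic(X_n)/\Pic^0(X_n)$. Each $N_n$ is a subgroup of the N\'eron--Severi group of $X_0$, so it is finitely generated. Since $\lim^1$ is right exact, the cokernel of multiplication by $m$ on $\lim^1_nN_n$ is $\lim^1_n(N_n/mN_n)$. This vanishes, because the groups $N_n/mN_n$ are finite.
\end{proof}

We close by showing that the injectivity of $\rH^i(X,\Gm)\to\rH^i(\fX,\Gm)$ stops at $i=2$.

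\begin{eg}\label{eg:H3}
Let $E$ be the elliptic curve $y^2=x^3-x$ over $R=\Z_5$, let $I=(5)$, and put $X=E\times_RE$. The special fiber $E_0$ is ordinary. Its endomorphism ring is $\Z[\sqrt{-1}]$, and all its endomorphisms lift to $E$. Since $\Pic(X_0)\simeq\Pic(E_0)^2\oplus\End(E_0)$, the map $\Pic(X)\to\Pic(X_0)$ is surjective. The logarithm identifies $1+5\cO_{X_n}$ with $5\cO_{X_n}$. We thus get an exact sequence
\[ 0\longrightarrow\rH^2(X,\cO_X)\simeq\Z_5\longrightarrow\rH^2(\fX,\Gm)\longrightarrow\Br(X_0). \]
By Corollary \ref{cor:regular}, no nonzero element of this copy of $\Z_5$ is algebraizable. The group $\Br(X_0)$ is finite \cite{Tat,Mil}. Hence $\rH^2(\fX,\Gm)\otimes\Q/\Z\neq0$.

Suppose that $\rH^3(X,\Gm)\to\rH^3(\fX,\Gm)$ were injective. Then $\rH^2(\fX,\Gm)$ would be an extension of the $\Q$-vector space $\rH^2(\Def(X))$ by the torsion group $\rH^2(X,\Gm)$. Its tensor product with $\Q/\Z$ would vanish, which is a contradiction. So some nonzero class in $\rH^3(X,\Gm)$ dies on $\fX$.
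\end{eg}

\end{document}
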